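\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ES}{c_{\mathrm{ES}}}
\newcommand{\LS}{c_{\mathrm{LS}}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[A two-arm estimate for Gaussian fields]{A two-arm estimate for smooth Gaussian fields and the differentiability of the Nazarov--Sodin functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean density of excursion set components of a smooth Gaussian field is expected to be a continuously differentiable function of the level. In the plane this has been reduced to a four-arm estimate for saddle points. That estimate is known for a class of positively correlated fields, but has remained open for the nodal set of the random plane wave.

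We prove that the density has a H\"older continuous derivative, and that the probability of a saddle having two long separate arms decays polynomially. Both results hold at every level and in every dimension $d\ge2$, for all non-degenerate smooth fields whose correlations decay at some polynomial rate. No positivity is assumed, and monochromatic waves are included. The proof discretises the excursion set up to ambiguities at low-lying saddles, bounds the errors by Kac--Rice arguments, and shows that the ambiguities along any one component are resolved almost independently.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f:\R^d\to\R$, $d\ge2$, be a smooth stationary Gaussian field with mean zero, variance one and correlation kernel $\kappa(x):=\E[f(0)f(x)]$. Write $B(x,R)$ for the open ball of radius $R$ about $x$, and $B(R):=B(0,R)$. This paper concerns the \emph{Nazarov--Sodin functionals}
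\[
\ES(\ell):=\lim_{R\to\infty}\frac{\E\,\#\{\text{components of }\{f>\ell\}\text{ contained in }B(R)\}}{|B(R)|},\qquad \ell\in\R,
\]
and $\LS(\ell)$, which is defined in the same way from the level set $\{f=\ell\}$; see \cite{NS16,BMM20a}. By stationarity the limit exists, and $\ES(\ell)$ is the mean reciprocal volume of the component containing the origin (read as zero if this is empty or unbounded). Each compact component of a regular level set is the outer boundary of exactly one bounded component of its complement, and conversely. Since $-f$ has the law of $f$, it follows that
\begin{equation}\label{e:ls}
\LS(\ell)=\ES(\ell)+\ES(-\ell).
\end{equation}

As the level is lowered, components are born at local maxima and merge at saddles. Whether a saddle merges two components or closes a loop may be decided arbitrarily far away. At a percolation threshold this could in principle give $\ES$ a corner. We show that it does not.

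\subsection{Regularity of the Nazarov--Sodin functional}

For planar fields, Beliaev, McAuley and Muirhead proved that $\ES$ and $\LS$ are absolutely continuous \cite{BMM20a}. In \cite{BMM20b} they proved continuous differentiability provided that, for the field conditioned to have a saddle at the origin, the probability of four long arms tends to zero. They verified this using crossing estimates, for a class of fields that includes the Bargmann--Fock field. In \cite[Section 2.1]{BMM22} they state the expectation that both functionals are continuously differentiable in general. The question matters for fluctuations, since the variance bounds of \cite{BMM22} are conditional on the derivative being non-zero, and some of them also assume four-arm decay.

The main example left open is the \emph{random plane wave}, for which $d=2$ and $\kappa(x)=J_0(|x|)$. Muirhead, Rivera and Vanneuville \cite{MRV23} showed that $\{f>\ell\}$ has only bounded components when $\ell>0$. At the critical level $\ell=0$, however, it is not known whether there is percolation (see \cite{MW24}), so four-arm decay cannot be deduced from one-arm decay.

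For Bernoulli percolation, the continuous differentiability of the cluster density is a theorem of Aizenman, Kesten and Newman \cite{AKN87}, who linked it to the uniqueness of the infinite cluster. Their argument was simplified in \cite{GGR88} and developed into two-arm estimates in \cite{Cerf15,Hut20}. It relies on changing the state of one edge at a time. Severo \cite{Sev} proved uniqueness for a large class of smooth Gaussian fields by using decaying Cameron--Martin shifts instead. For the random plane wave no non-zero shift is even square-integrable, and every shift changes the topology in infinitely many places.

\subsection{Discretisation schemes and low-lying saddles}

Our argument is related to the work of Beliaev and Muirhead \cite{BM18} on discretisation schemes. One of their schemes recovers the nodal set of the random plane wave up to local ambiguities, which occur at low-lying saddles. Another approximates the mean number of nodal domains, by bounding the error with the multiplicity of certain bad events and estimating these with Kac--Rice formulae. Our construction resembles the first scheme, and we bound its errors as in the second. We cut out a small cylinder around each low-lying saddle, leave these ambiguities unresolved, and charge every other discrepancy to a rare type of critical point.

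Bogomolny and Schmit \cite{BS02} proposed that such ambiguities are resolved independently. Nazarov and Sodin \cite{NS20} proved a version of this, for a window of levels so narrow that all the low-lying critical points in the domain are far apart. We need a window that stays fixed as the domain grows. We therefore move only the saddles attached to \emph{one} component. This disturbs the field everywhere, but we show that it usually leaves that component intact.

\subsection{Main results}

\subsubsection{Conditions on the correlation kernel}

\begin{assumption}\label{a:main}
There exist $C,c,\nu>0$ and $\gamma\in(0,1]$ such that:
\begin{enumerate}
\item (Smoothness) $\kappa$ is $C^8$;
\item (Decay) $\kappa$ and its first and second derivatives are bounded by $C|x|^{-\gamma}$;
\item (Non-degeneracy) For $y\ne0$, the eigenvalues of the covariance matrix of the vector $(f(0),\nabla f(0),f(y),\nabla f(y))$ are at least $c\min\{1,|y|\}^{\nu}$.
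\end{enumerate}
\end{assumption}

The assumption holds for monochromatic and band-limited waves in every dimension, and for the Bargmann--Fock and Cauchy fields; see Appendix~\ref{s:app}.

\subsubsection{Differentiability}

\begin{theorem}[Differentiability at every level]\label{t:diff}
Suppose that Assumption~\ref{a:main} holds. Then $\ES$ and $\LS$ are continuously differentiable on $\R$. Moreover, there is an $\alpha=\alpha(d,\gamma,\nu)>0$ such that their derivatives are locally $\alpha$-H\"older.
\end{theorem}

\begin{corollary}[The random plane wave near its critical level]\label{c:rpw}
For the random plane wave, as $\ell\to0$,
\[
\LS(\ell)=\LS(0)+O(|\ell|^{1+\alpha})\quad\text{and}\quad
\ES(\ell)=\frac{\LS(0)}2+\frac{\ell}{4(2\pi)^{3/2}}+O(|\ell|^{1+\alpha}).
\]
\end{corollary}

\subsubsection{The two-arm estimate}

\begin{definition}
A critical point $x$ of a function $G$ is \textbf{two-arm to distance} $R$ if it lies in the closure of two distinct components of $\{G>G(x)\}\cap B(x,R)$, each of whose closures meets $\partial B(x,R)$.
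\end{definition}

In the plane this includes the event that all four level lines leaving a saddle reach distance~$R$. Let $f_\ell$ be the field conditioned on $f(0)=\ell$ and $\nabla f(0)=0$, and set
\[
\pi(\ell,R):=\E\big[\,|\det\nabla^2f_\ell(0)|\;\mathbf 1\{0\text{ is two-arm to distance }R\text{ for }f_\ell\}\big].
\]
Up to normalisation, this is the probability that a typical critical point at level $\ell$ is two-arm.

\begin{theorem}[Two-arm estimate]\label{t:arm}
Suppose that Assumption~\ref{a:main} holds, and let $\beta:=\alpha/(1+\alpha)$. For each $\ell_0>0$ there is a $C>0$ such that
\[
\pi(\ell,R)\le CR^{-\beta}\qquad\text{for all }|\ell|\le\ell_0\text{ and }R\ge1 .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{t:diff} confirms the expectation of \cite{BMM22} under Assumption~\ref{a:main}, and Theorem~\ref{t:arm} supplies the four-arm decay of \cite{BMM20b} with a rate. As far as we know, both results are new for the random plane wave at level zero and for monochromatic waves in dimension $d\ge3$.
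\end{remark}

\begin{remark}
The exponents that we obtain are very small. We do not prove that the nodal lines of the random plane wave are bounded. Nor do we prove uniqueness of the unbounded component: in Bernoulli percolation, passing from a two-arm estimate to uniqueness takes a further local modification, which is not available here.
\end{remark}

\section{Overview of proofs and outline of paper}\label{s:over}

Both theorems follow from a bound on second differences of the mean number of components. To make this number finite, we confine the field. Fix a smooth non-decreasing $\phi_0:\R\to\R$ that vanishes on $(-\infty,0]$ and equals $t-1$ for $t\ge2$. For $R\ge10$ let
\[
\phi(x):=\phi_0(|x|-R)\qquad\text{and}\qquad F^\pm:=f\pm\phi-\ell .
\]
The two signs play the role of wired and free boundary conditions. We write $F$ for either field, call the components of $\{F>t\}$ the \emph{clusters at level} $t$, and denote their number by $N(t)$. The derivatives of $\phi$ of orders one to three are bounded uniformly in $R$. Constants $C,c>0$ may depend on $\kappa$ and on a compact range for $\ell$, but never on $R$ or on the parameter $T$ below.

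Let $T$ be sufficiently large, and set
\[
r:=T^{-10},\qquad \rho:=T^{4/\gamma},\qquad \delta:=T^{-A},\qquad \delta^+:=(1+3/T)\delta,
\]
where $A=A(d,\gamma,\nu)\ge80$ is fixed in Proposition~\ref{p:def}. We call $[-\delta,\delta]$ the \emph{window}. We use the following terms for a critical point $x$ of $F$:
\begin{enumerate}
\item It is a \textbf{saddle} if $\nabla^2F(x)$ is invertible with exactly one positive eigenvalue;
\item It is \textbf{$L$-regular} if $\|\nabla^2F(x)^{-1}\|\le L$, and $\|\nabla^2F\|,\|\nabla^3F\|\le L$ on $B(x,1)$;
\item It is \textbf{isolated} if no $y$ with $r\le|y-x|\le\rho+3$ has $|F(y)|\le\sqrt\delta$ and $|\nabla F(y)|\le\sqrt\delta$;
\item It is \textbf{good} if it is $T/2$-regular and isolated, $|F(x)|\le\delta$, and $\phi(x)\le T$;
\item It is a \textbf{defect} if $|F(x)|\le\delta^+$ and it is not good.
\end{enumerate}
The defects are our `bad' events, and we denote their number by $\mathcal D$; see Table~\ref{tab}.

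\begin{table}[ht]
\centering
\caption{Critical points near the level}\label{tab}
\begin{tabular}{lll}
\textbf{Type}&\textbf{Role}&\textbf{Mean number}\\
\toprule
Good saddles&Ambiguities&$O(\delta R^d)$\\
Good maxima&Local contribution to $N(t)$&$O(\delta R^d)$\\
Other good critical points&No effect on $N(t)$&$O(\delta R^d)$\\
\midrule
Just outside the window&Defects&$O(\delta R^d/T)$\\
In the window but not good&Defects&$O(\delta R^d/T)$
\end{tabular}
\end{table}

Outside $O(\mathcal D)$ exceptions, the clusters at all levels in the window are described by one finite graph, whose edges are the good saddles. Consider a cluster that touches $n\le T$ of these. Gaussian regression lets us move their heights freely within the window, while changing the field by at most $\delta/T$ away from them. This does not affect the cluster unless it touches a defect. The $n$ heights are therefore nearly independent and uniform, and the tilting argument of \cite{AKN87,GGR88} applies.

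Section~\ref{s:gauss} collects the Gaussian estimates, and Section~\ref{s:kr} counts critical points and defects. Section~\ref{s:pert} is deterministic; it constructs the graph and proves its stability. Section~\ref{s:proofs} contains the proofs of the main results.

\section{Gaussian estimates}\label{s:gauss}

\subsection{Basic properties}

Call a $C^3$ function $G$ \emph{admissible} if $|G(x)|\to\infty$ as $|x|\to\infty$ and all its critical points are non-degenerate.

By Assumption~\ref{a:main}(1), $f$ is almost surely $C^3$, and $\|f\|_{C^3(B(1))}$ has moments of all orders. In particular $f(x)=o(|x|)$ almost surely. By Assumption~\ref{a:main}(3) and Bulinskaya's lemma \cite[Propositions 6.5 and 6.11]{AW}, almost surely $F$ is admissible, its critical values are distinct, and a given level is not critical.

Let $x=(x_1,\dots,x_n)$ be such that $(f(x_i),\nabla f(x_i))_{i\le n}$ is non-degenerate, and let $u\in\R^n$. Write $p_x(u)$ for the density of $(F(x_i),\nabla F(x_i))_{i\le n}$ at $(u_i,0)_{i\le n}$. Let $F_{x,u}$ be obtained by adding to $F$ the unique linear combination of the functions $\kappa(\cdot-x_i)$ and $\partial_k\kappa(\cdot-x_i)$ for which
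\[
F_{x,u}(x_i)=u_i\quad\text{and}\quad\nabla F_{x,u}(x_i)=0\qquad(i\le n).
\]
By Gaussian regression, $F_{x,u}$ has the law of $F$ conditioned on these values.

For $n=1$, $|u|\le1$, $y\in\R^d$ and $q\ge1$, it follows from these definitions that
\begin{equation}\label{e:one}
p_x(u)+|\partial_up_x(u)|\le Ce^{-\phi(x)^2/4},\qquad
\E\|\nabla F_{x,u}\|_{C^2(B(y,1))}^q\le C_q(1+\phi(x))^q .
\end{equation}
The integral of $(1+\phi)^qe^{-\phi^2/4}$ is at most $C_qR^d$ over $\R^d$, and at most $C_qR^{d-1}$ over the complement of $B(R)$.

\subsection{Regression at separated points}

\begin{lemma}[Moving the heights]\label{l:reg}
Let $n\le T$. Suppose that $x_1,\dots,x_n$ are at mutual distances greater than $\rho$, and that $\phi(x_i)\le T$. Then $(f(x_i),\nabla f(x_i))_{i\le n}$ is non-degenerate. For $u,u'\in[-\delta,\delta]^n$ we have $p_x(u)\le(1+T^3\delta)p_x(u')$, and the deterministic function $g:=F_{x,u'}-F_{x,u}$ satisfies
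\begin{equation}\label{e:g}
\nabla g(x_i)=0,\qquad |g|\le3\delta,\qquad \|g\|_{C^3}\le T^2\delta,\qquad
|g|\le\delta/T\ \text{ outside }\textstyle\bigcup_iB(x_i,\rho/2).
\end{equation}
\end{lemma}

\begin{proof}
The covariance matrix $\Sigma$ of the vector has diagonal blocks $\operatorname{diag}(1,-\nabla^2\kappa(0))$. In each row, the remaining entries have absolute sum at most $Cn\rho^{-\gamma}\le CT^{-3}$. So $\Sigma$ is invertible, and $\Sigma^{-1}$ is within $CT^{-3}$ of the inverse of the block diagonal part, as an operator on $\ell^\infty$. Hence
\[
g=\sum_i(u_i'-u_i)\,\kappa(\cdot-x_i)+g_0,\qquad\text{where}\quad\|g_0\|_{C^3}\le Cn\delta T^{-3}\le C\delta T^{-2}.
\]
Each point lies in at most one ball $B(x_i,\rho/2)$, and the terms from the other centres total at most $Cn\delta\rho^{-\gamma}$. Since $|\kappa|\le1$, this gives \eqref{e:g}.

Finally, $p_x(u)$ is the density of $N(0,\Sigma)$ at a vector whose entries are $O(T)$, and replacing $u$ by $u'$ changes $n$ entries by at most $2\delta$. So $|\log p_x(u)-\log p_x(u')|\le CnT\delta\le CT^2\delta$.
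\end{proof}

\section{Kac--Rice arguments}\label{s:kr}

\subsection{Kac--Rice formula}

\begin{proposition}[{\cite[Theorems 6.2 and 6.4]{AW}}]\label{p:kr}
Let $U\subset(\R^d)^n$ be a Borel set of tuples at which $(f(x_i),\nabla f(x_i))_{i\le n}$ is non-degenerate, and let $\Phi\ge0$ be a Borel function on $U\times C^3(\R^d)$. Then
\[
\E\sum_{x\in U:\ \nabla F(x_i)=0\ \forall i}\Phi(x,F)=\int_U\int_{\R^n}p_x(u)\,\E\Big[\Phi(x,F_{x,u})\prod_{i}|\det\nabla^2F_{x,u}(x_i)|\Big]\,du\,dx .
\]
\end{proposition}

The cited result treats bounded continuous $\Phi$. Both sides define measures, which are finite over compact sets of non-degenerate tuples, so the formula extends to Borel $\Phi$.

\subsection{Critical points near a level}

\begin{proposition}[Critical points and maxima]\label{p:crit}
Let $I\subset[-1,1]$ be an interval. The mean number of critical points of $F$ with value in $I$ is at most $C|I|R^d$, and those outside $B(R)$ contribute at most $C|I|R^{d-1}$. The mean number of local maxima with value in $I$ is $\int_I\mu$, where $\mu$ is Lipschitz with constant $CR^d$.
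\end{proposition}

\begin{proof}
The first statement follows from Proposition~\ref{p:kr} and \eqref{e:one}. For the second, note that $\nabla^2F_{x,u}(x)$ is affine in $u$ with bounded slope. The function $H\mapsto|\det H|\mathbf 1\{H<0\}$ is locally Lipschitz, with constant $C\|H\|^{d-1}$ near $H$. Now use \eqref{e:one} again.
\end{proof}

\begin{proposition}[Control of defects]\label{p:def}
If $A=A(d,\gamma,\nu)$ is large enough, then $\E\mathcal D\le C\delta R^d/T$.
\end{proposition}

\begin{proof}
Proposition~\ref{p:crit} covers the defects with $\delta<|F(x)|\le\delta^+$. Let $|u|\le\delta$ and $H:=\nabla^2F_{x,u}(x)$. By Proposition~\ref{p:kr}, it suffices to show that
\begin{equation}\label{e:notgood}
\E\big[|\det H|\,\mathbf 1\{x\text{ is not good for }F_{x,u}\}\big]\le C(1+\phi(x))^{d+1}/T .
\end{equation}
If $\phi(x)>T$ this follows from \eqref{e:one}, so assume that $\phi(x)\le T$. On the event $\|H^{-1}\|>T/2$ we have $|\det H|\le2\|H\|^{d-1}/T$. The other way in which $T/2$-regularity can fail is handled by \eqref{e:one} and Markov's inequality.

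It remains to treat isolation. Let $L:=\rho^dT^3$. By \eqref{e:one}, the event $\|\nabla F_{x,u}\|_{C^1(B(x,\rho+4))}>L$ has probability at most $CT^{-2}$. Suppose that it fails and that $x$ is not isolated. Then some point $y$ of the lattice $\sqrt\delta\,\mathbb Z^d$ with $r/2\le|y-x|\le\rho+4$ satisfies
\[
|F_{x,u}(y)|+|\nabla F_{x,u}(y)|\le CL\sqrt\delta .
\]
By Assumption~\ref{a:main}(3), the density of $(F_{x,u}(y),\nabla F_{x,u}(y))$ is at most $Cr^{-\nu(d+1)/2}$. So such a $y$ exists with probability at most
\[
C\big(\rho/\sqrt\delta\big)^{d}\,\big(L\sqrt\delta\big)^{d+1}r^{-\nu(d+1)/2}=C\rho^dL^{d+1}r^{-\nu(d+1)/2}\,T^{-A/2}.
\]
For large $A$ this is at most $CT^{-2}$. The Cauchy--Schwarz inequality gives \eqref{e:notgood}.
\end{proof}

\subsection{Boundary effects}

\begin{proposition}\label{p:bdry}
The mean number of clusters of $F^\pm$ at level $0$ is within $CR^{d-1}$ of the mean number of components of $\{f>\ell\}$ contained in $B(R)$.
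\end{proposition}

\begin{proof}
The clusters contained in $B(R)$ are exactly these components. At most one cluster is unbounded. A cluster that meets $\partial B(R)$ contains a local maximum of $f|_{\partial B(R)}$. Any other cluster is bounded and lies outside $B(R)$, and a point of its closure with largest first coordinate solves $F=\partial_2F=\dots=\partial_dF=0$. Since $0$ is almost surely a regular level, different clusters give different solutions.

By the Kac--Rice formula \cite[Chapter 6]{AW}, the critical points of $f|_{\partial B(R)}$ have bounded intensity on the sphere, and the solutions of this system have intensity at most $C(1+\phi)^de^{-\phi^2/4}$. Both contributions are therefore $O(R^{d-1})$.
\end{proof}

\section{Perturbation analysis}\label{s:pert}

In this section $F$ is a deterministic admissible function. We use the following standard consequence of Morse theory \cite[\S3]{Mil}. Call a saddle $x$ of $G$ \emph{merging} if it lies in the closure of two distinct components of $\{G>G(x)\}$.

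\begin{lemma}\label{l:morse}
Let $G$ be admissible, let $t<t'$, and let $W$ be a union of components of $\{G>t\}$. Then
\[
\#\{\text{components of }W\}=\#\{\text{components of }W\cap\{G>t'\}\}+k_1-k_2 .
\]
Here $k_1$ is the number of local maxima in $W$ with value at most $t'$, and $k_2$ is between zero and the number of saddles in $W$ with value at most $t'$. If the critical values are distinct, $k_2$ is the number of these saddles that are merging.
\end{lemma}

\subsection{The local picture at a saddle}

Let $x$ be a $T$-regular saddle of $F$ with $|F(x)|\le\delta$, and let $e$ be a unit eigenvector for the positive eigenvalue of $\nabla^2F(x)$. The \emph{gate} of $x$ is the cylinder
\[
Z_x:=\{x+\xi e+\zeta:\ |\xi|\le2r,\ \zeta\perp e,\ |\zeta|\le T^2r\},
\]
and the \emph{feet} of $x$ are the points $x\pm2re$. (Gates play the role of the `joints' of \cite{NS20}.) For a function $G$ on $Z_x$ let $\hgt_x(G):=\min_\xi\max_\zeta G$.

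\begin{lemma}[Gates]\label{l:gate}
Suppose that $\|G-F\|_{C^2(Z_x)}\le T^{-50}$ and $|t|\le10\delta$. Then:
\begin{enumerate}
\item $G\ge T^{-22}$ at the feet. The set $\{G>t\}\cap Z_x$ avoids the lateral surface of $Z_x$, and meets each end face in a convex set.
\item This set is connected if $\hgt_x(G)>t$. Otherwise it has two components, each containing one foot. In both cases every component meets $\overline{B(x,r)}$.
\item $G$ has at most one critical point in $Z_x$, and if there is one then its value is $\hgt_x(G)$.
\end{enumerate}
Moreover, $F\ge F(x)$ on the segment joining the feet.
\end{lemma}

\begin{proof}
Let $H:=\nabla^2F(x)$. On $Z_x$ we have
\[
\nabla^2G=H+O(T^{-7}),\qquad G=\tfrac12H(e,e)\xi^2+\tfrac12H(\zeta,\zeta)+O(T^{-23}).
\]
So $G$ is convex in $\xi$ and concave in $\zeta$, and $\nabla G$ is injective. Also $G\ge T^{-22}$ when $\zeta=0$ and $|\xi|\ge r$, and $G\le-T^{-22}$ when $|\zeta|=T^2r$.

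Each slice of $\{G>t\}\cap Z_x$ at fixed $\xi$ is convex, which gives (1). The function $\xi\mapsto\max_\zeta G$ is convex, so the slices are empty exactly for $\xi$ in a closed subinterval of $(-r,r)$. This subinterval is empty if and only if $\hgt_x(G)>t$, which gives (2). At a critical point $(\xi',\zeta')$ we have $G(\xi',\zeta)\le G(\xi',\zeta')\le G(\xi,\zeta')$ for all $\xi,\zeta$, which gives (3). Taking $G=F$ in this inequality gives the last claim.
\end{proof}

\begin{definition}[Marks]
Let $\mathcal C$ be a cluster at level $t$, where $|t|\le\delta$. A \textbf{mark} of $\mathcal C$ is a $T$-regular saddle $x$ with $|F(x)|\le\delta$ such that $\mathcal C$ meets $\overline{B(x,r)}$. The mark is \textbf{open} if $F(x)>t$.
\end{definition}

This definition and Lemma~\ref{l:gate} make sense for any $C^3$ function. By the lemma, a $T$-regular saddle with value in the window is a mark of $\mathcal C$ exactly when $\mathcal C$ contains one of its feet. So it is a mark of at most two clusters.

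\subsection{Discretisation up to ambiguities}

If $x$ is a good critical point, then $\nabla F$ is injective on $B(x,r)$. Together with isolation, this shows that no other critical point with $|F|\le\delta^+$ lies within distance $\rho+3$ of $x$. Let $X$ be the finite set of good saddles. Their gates are disjoint, and we set
\[
M:=\R^d\setminus\bigcup_{x\in X}\operatorname{int}Z_x .
\]
Lemma~\ref{l:gate} gives the following \emph{gluing rule}. Suppose that $G$ is within $T^{-50}$ of $F$ in $C^2$ on every such gate, and that $|t|\le10\delta$. Then the components of $\{G>t\}$ correspond to those of $\{G>t\}\cap M$, after joining the two feet of each $x\in X$ with $\hgt_x(G)>t$.

Let $\psi_x\ge0$ be a smooth function supported in $B(x,r/2)$, equal to one near $x$, with $\|\psi_x\|_{C^2}\le Cr^{-2}$. Define
\[
F^*:=F-10\delta\sum_{x\in X}\psi_x .
\]
Since $A\ge80$, Lemma~\ref{l:gate} applies to $F^*$. Its only critical point in $Z_x$ is $x$, and $\hgt_x(F^*)\le-9\delta$. Thus $F^*$ is admissible. As $F^*=F$ on $M$, for $|t|\le2\delta$ the components of $\{F^*>t\}$ correspond to those of $\{F>t\}\cap M$.

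We call the components of $\{F>t\}\cap M$ the \emph{pieces} at level $t$, and the pieces at level $-\delta^+$ the \emph{blocks}. A block is \emph{solid} if it contains no defect and no good maximum. A block that contains a good maximum is a \emph{cap}.

\begin{lemma}[Blocks]\label{l:block}
\leavevmode
\begin{enumerate}
\item A solid block contains exactly one piece at each level $|t|\le\delta^+$.
\item The cap of a good maximum $x$ lies in $B(x,r)$ and contains no defect. At a level $|t|\le\delta$ it contains one piece if $F(x)>t$, and none otherwise. This piece is a cluster without marks.
\item At each level $|t|\le\delta$, at most $2\mathcal D$ pieces lie in blocks that contain a defect.
\end{enumerate}
\end{lemma}

\begin{proof}
The critical points of $F^*$ with value in $[-\delta^+,\delta^+]$ are those of $F$, less the good saddles. In particular all the saddles among them are defects. Apply Lemma~\ref{l:morse} to a component of $\{F^*>-\delta^+\}$. For a solid block $k_1=k_2=0$, which gives (1). In general the number of pieces in a block is at most one plus the number of its defects, which gives (3).

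For (2), $F$ is concave on $B(x,r)$, and at most $-T^{-22}$ on $\partial B(x,r)$. No other critical point with $|F|\le\delta^+$ lies nearby.
\end{proof}

The \emph{blocks of a cluster} are those containing its pieces. A cluster is \emph{good} if all its blocks are solid.

The marks of a good cluster $\mathcal C$ are exactly the good saddles with a foot in one of its blocks. Indeed, such a foot lies in $\mathcal C$ by Lemma~\ref{l:block}(1). Conversely, a mark that is not good is a defect. The segment from it to a foot in $\mathcal C$ lies in $M\cap\{F\ge-\delta\}$, so a block of $\mathcal C$ would contain a defect.

For $n\ge1$ and $0\le j\le n$, let $\mathcal A_t(j,n)$ be the number of clusters at level $t$ with $n$ marks, of which $j$ are open. Let $\mathcal B_t(j,n)$ be the number of these that are good.

\begin{proposition}[Discretisation of the component count]\label{p:disc}
There is a number $N_0$, not depending on $t$, such that for all $|t|\le\delta$,
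\begin{gather*}
N(t)=N_0+\#\{\text{local maxima with value in }(t,\delta]\}+\sum_{j,n}\mathcal A_t(j,n)+O(\mathcal D),\\
\sum_{j,n}\big(\mathcal A_t(j,n)-\mathcal B_t(j,n)\big)\le2\mathcal D,\qquad
\sum_{j,n}n\,\mathcal A_t(j,n)\le2\,\#\{\text{critical points with }|F|\le\delta\}.
\end{gather*}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:block}, all but at most $2\mathcal D$ clusters are good or lie in caps. Those in caps have no marks, and correspond to the good maxima with value in $(t,\delta]$. The good clusters without marks correspond to the solid blocks that contain no foot of a good saddle; let $N_0$ be the number of such blocks. The last bound holds because each mark belongs to at most two clusters.
\end{proof}

\subsection{Stability of a good cluster}

\begin{proposition}[Stability]\label{p:stab}
Let $|t|,|t'|\le\delta$, and let $\mathcal C$ be a good cluster of $F$ at level $t$ with marks $x_1,\dots,x_n$, where $n\ge1$. Let $g$ satisfy \eqref{e:g}, and set $F':=F+g$. Suppose that, for each $i$,
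\[
|F'(x_i)|\le\delta,\qquad\text{and}\qquad F'(x_i)>t'\iff F(x_i)>t .
\]
Then $F'$ has a cluster $\mathcal C'$ at level $t'$ whose marks are exactly $x_1,\dots,x_n$. Among the feet of the good saddles of $F$, the clusters $\mathcal C$ and $\mathcal C'$ contain the same ones.
\end{proposition}

\begin{proof}
Call $y\in M$ \emph{high} if $F(y)\ge10\delta$. The feet of good saddles are high.

\smallskip
\emph{Step 1. Let $y,y'$ be high, with $y$ in a solid block. Then they lie in the same component of $\{F'>t'\}\cap M$ if and only if they lie in the same block.}

Take a smooth $\chi:\R^d\to[0,1]$ with $|\nabla\chi|\le C$ that equals one on $\bigcup_iB(x_i,\rho)$ and is supported in $\bigcup_iB(x_i,\rho+1)$. Let $G_s:=F^*+s\chi g$ for $s\in[0,1]$. We claim that $G_s$ has no critical point $z\in\operatorname{supp}\chi$ with $|G_s(z)|\le2\delta$.

In $Z_{x_i}$ the only critical point of $G_s$ is $x_i$, by Lemma~\ref{l:gate}, and $G_s(x_i)\le-6\delta$. At any other $z\in\operatorname{supp}\chi$ we have $F^*=F$ near $z$. If $|G_s(z)|\le2\delta$ there, then $|F(z)|\le5\delta$, so isolation gives $|\nabla F(z)|>\sqrt\delta$. Since $|\nabla(\chi g)|\le CT^2\delta$, the claim follows.

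Let $\eta$ be a smooth function that equals one on $[-\frac32\delta,\frac32\delta]$ and is supported in $(-2\delta,2\delta)$. By the claim, the time-dependent vector field
\[
-\eta(G_s)\,\chi g\,\nabla G_s/|\nabla G_s|^2
\]
is $C^1$ with compact support. Along its flow $G_s$ is constant whenever $|G_s|\le\frac32\delta$, and high points are fixed. So for $|\tau|\le\delta^+$, two high points are connected in $\{F^*>\tau\}$ if and only if they are connected in $\{G_1>\tau\}$.

Next, $|F^*+g-G_1|\le\delta/T$ by \eqref{e:g}, and hence
\[
\{G_1>\delta^+\}\subset\{F^*+g>t'\}\subset\{G_1>-\delta^+\}.
\]
By Lemma~\ref{l:block}(1), $y$ and $y'$ are connected in $\{F^*>\delta^+\}$ if and only if they are connected in $\{F^*>-\delta^+\}$. So they are connected in $\{F^*+g>t'\}$ exactly when they lie in the same block. Finally, $\hgt_x(F^*+g)\le-6\delta$ for all $x\in X$. By the gluing rule, two points of $M$ are therefore connected in $\{F^*+g>t'\}$ exactly when they are connected in $\{F'>t'\}\cap M$.

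\smallskip
\emph{Step 2. Construction of $\mathcal C'$.} The only good saddles with a foot in a block of $\mathcal C$ are the $x_i$, and each block of $\mathcal C$ contains such a foot. By Lemma~\ref{l:gate}(3), $\hgt_{x_i}(F')=F'(x_i)$. So the gate of $x_i$ joins its feet for $(F',t')$ exactly when it does so for $(F,t)$. By Step 1 and the gluing rule, $F'$ has a cluster $\mathcal C'$ at level $t'$ whose high points are precisely those of the blocks of $\mathcal C$. In particular it contains the same feet as $\mathcal C$.

\smallskip
\emph{Step 3. The marks of $\mathcal C'$.} Each $x_i$ is a $T$-regular saddle of $F'$ with value in the window. The cluster $\mathcal C'$ contains one of its feet, so meets $\overline{B(x_i,r)}$ by Lemma~\ref{l:gate}(2). Thus $x_i$ is a mark of $\mathcal C'$. Conversely, let $x'$ be any mark of $\mathcal C'$. Then $|F(x')|\le4\delta$ and $|\nabla F(x')|\le T^2\delta$.

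Suppose first that $|x'-x|\le\rho$ for some $x\in X$. Isolation forces $|x'-x|<r$, so $\overline{B(x',r)}\subset Z_x$. Hence $\mathcal C'$ contains a foot of $x$, and so $x=x_i$ for some $i$. Now Lemma~\ref{l:gate}(3) gives $x'=x_i$.

Otherwise $B(x',1)\subset M$, and $|g|\le\delta/T$ on this ball. Apply Lemma~\ref{l:gate} to $F'$ at $x'$. It shows that $\mathcal C'$ contains a foot of $x'$, that this foot is high, and that $F'\ge-\delta$ on the segment joining it to $x'$. So $x'$ lies in a block of $\mathcal C$, and $|F(x')|\le\delta+\delta/T$. The function $F$ has $\|\nabla^2F(x')^{-1}\|\le2T$, and its second and third derivatives are at most $2T$ on $B(x',1)$. By the inverse function theorem, $F$ has a saddle $x''$ with $|x''-x'|\le CT^3\delta$. On the segment $[x',x'']$, $F$ varies by at most $CT^7\delta^2\le\delta/T$. Thus $x''$ lies in the same block, and $|F(x'')|<\delta^+$. It is not in $X$, so it is a defect. This contradicts the goodness of $\mathcal C$.
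\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Comparison with Bernoulli percolation}

Let $a_t:=\E\mathcal A_t$, $b_t:=\E\mathcal B_t$ and $V:=\delta R^d$. By Propositions~\ref{p:crit}, \ref{p:def} and~\ref{p:disc}, for $|t|\le\delta$,
\begin{equation}\label{e:ab}
\sum_{j,n}n\,a_t(j,n)\le CV\qquad\text{and}\qquad\sum_{j,n}\big(a_t(j,n)-b_t(j,n)\big)\le CV/T .
\end{equation}
Define
\[
w_t(j,n):=(1-t/\delta)^j(1+t/\delta)^{n-j}.
\]
If $n$ heights were independent and uniform in the window, $2^{-n}w_t(j,n)$ would be the probability that exactly the first $j$ of them exceed $t$.

\begin{proposition}[Bernoulli weights]\label{p:comp}
For $|t|,|t'|\le\delta/2$ and $1\le n\le T$,
\[
\frac{b_t(j,n)}{w_t(j,n)}\le\Big(1+\frac1T\Big)\frac{a_{t'}(j,n)}{w_{t'}(j,n)} .
\]
\end{proposition}

\begin{proof}
Let $U$ be the set of $n$-tuples in Lemma~\ref{l:reg}, and let $I_t:=(t,\delta]^j\times[-\delta,t]^{n-j}$. Then $|I_t|=\delta^nw_t(j,n)$. For $x\in U$, let $\Phi_t(x,G)$ be the number of clusters of $G$ at level $t$ whose set of marks is $\{x_1,\dots,x_n\}$. Let $\Phi^{\mathrm g}_t(x,G)$ count the good ones, and be zero if $G$ is not admissible. Write $J_{x,u}:=\prod_i|\det\nabla^2F_{x,u}(x_i)|$.

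The marks of a good cluster, listed in any order, form a tuple in $U$. Listing the open marks first, Proposition~\ref{p:kr} gives
\begin{align*}
j!\,(n-j)!\;b_t(j,n)&=\int_U\int_{I_t}p_x(u)\,\E\big[J_{x,u}\Phi^{\mathrm g}_t(x,F_{x,u})\big]\,du\,dx,\\
j!\,(n-j)!\;a_{t'}(j,n)&\ge\int_U\int_{I_{t'}}p_x(u')\,\E\big[J_{x,u'}\Phi_{t'}(x,F_{x,u'})\big]\,du'\,dx .
\end{align*}

Fix $x\in U$, $u\in I_t$ and $u'\in I_{t'}$. By Lemma~\ref{l:reg}, Proposition~\ref{p:stab} applies to $F_{x,u}$ and $F_{x,u'}$. It sends distinct clusters to distinct clusters, since it preserves their non-empty sets of feet. Hence $\Phi^{\mathrm g}_t(x,F_{x,u})\le\Phi_{t'}(x,F_{x,u'})$ for every realisation.

When the left-hand side is positive, each $x_i$ is $T/2$-regular for $F_{x,u}$, and its Hessian changes by at most $T^2\delta$. So $J_{x,u}\le(1+CT^4\delta)J_{x,u'}$. Also $p_x(u)\le(1+T^3\delta)p_x(u')$. The first integrand at $u$ is therefore at most $1+1/T$ times the second at $u'$. Integrating over $(x,u,u')\in U\times I_t\times I_{t'}$ gives $|I_{t'}|\,b_t\le(1+1/T)|I_t|\,a_{t'}$.
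\end{proof}

\subsection{Control of second differences}

\begin{proposition}\label{p:second}
Let $\alpha:=1/(6A+2)$. For all sufficiently small $h>0$, uniformly in $R$,
\[
\big|\E N(h)+\E N(-h)-2\,\E N(0)\big|\le CR^dh^{1+\alpha}.
\]
\end{proposition}

\begin{proof}
Define $m$ by $h=m^{-3A-1}$ and take $T:=m^3$. Then $\delta=mh$ and $V=mhR^d$. Write $\Delta^2$ for the second difference at $0$ with step $h$. By Propositions~\ref{p:crit}, \ref{p:def} and~\ref{p:disc},
\begin{equation}\label{e:red}
|\Delta^2\E N|\le\Big|\Delta^2\sum_{j,n}a_t(j,n)\Big|+Ch^2R^d+CV/T .
\end{equation}
Let $L:=12\log m$, $k:=m^2/L^2$ and $\sigma:=n-2j$. Call $(j,n)$ \emph{typical} if $n\le k$ and $|\sigma|\le L\sqrt n$. We use the elementary bound
\begin{equation}\label{e:log}
|\log w_t(j,n)-\sigma t/\delta|\le n(t/\delta)^2\qquad(|t|\le\delta/2).
\end{equation}

\emph{Atypical pairs.} Let $t\in\{0,\pm h\}$. By \eqref{e:ab}, the pairs with $n>k$ contribute at most $CVL^2/m^2$ to $\sum a_t$.

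Suppose that $n\le k$ and $|\sigma|>L\sqrt n$. Take $t':=\pm\delta/(2\sqrt n)$, with the sign of $\sigma$. Since $|t|/\delta\le1/(4\sqrt n)$, \eqref{e:log} gives $\log(w_{t'}/w_t)\ge L/4-1$. So Proposition~\ref{p:comp} gives $b_t(j,n)\le Cm^{-3}a_{t'}(j,n)$. For fixed $n$ there are two values of $t'$, and $\sum_ja_{t'}(j,n)\le CV/n$ for each. Summing over $n\le k$ and using \eqref{e:ab} to pass from $b_t$ to $a_t$, we obtain
\begin{equation}\label{e:atyp}
\sum_{\text{atypical}}a_t\le CV\big(L^2m^{-2}+m^{-3}\log m+T^{-1}\big)\le CVL^2m^{-2}.
\end{equation}

\emph{Typical pairs.} Here $|\sigma|/m\le1$ and $n/m^2\le1$. So \eqref{e:log} gives $w_{\pm h}\le e^2$ and
\[
|w_h+w_{-h}-2|\le C(\sigma^2+n)/m^2\le CL^2n/m^2 .
\]
Since $w_0=1$, Proposition~\ref{p:comp} gives both
\[
b_{\pm h}\le(1+1/T)\,w_{\pm h}\,a_0\qquad\text{and}\qquad w_{\pm h}\,b_0\le(1+1/T)\,a_{\pm h}.
\]
By \eqref{e:ab}, the sum of $a_{\pm h}-w_{\pm h}a_0$ over typical pairs is thus $O(V/T)$. Therefore
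\[
\Big|\sum_{\text{typical}}(a_h+a_{-h}-2a_0)\Big|\le\frac{CL^2}{m^2}\sum_{j,n}n\,a_0(j,n)+\frac{CV}T\le\frac{CVL^2}{m^2}.
\]
Together with \eqref{e:red} and \eqref{e:atyp}, this gives
\[
|\Delta^2\E N|\le CR^dhL^2/m\le CR^dhm^{-1/2}=CR^dh^{1+\alpha}.\qedhere
\]
\end{proof}

\subsection{Completion of the proofs}

Let $v_R^\pm(\ell)$ be the mean number of components of $\{f\pm\phi>\ell\}$, divided by $|B(R)|$. By Lemma~\ref{l:morse} and Proposition~\ref{p:crit}, these functions are locally Lipschitz, uniformly in $R$. By Proposition~\ref{p:bdry} they converge to $\ES$, and $|v_R^+-v_R^-|\le C/R$. By Proposition~\ref{p:second}, each function $v\in\{v_R^+,v_R^-,\ES\}$ satisfies, locally uniformly in $\ell$,
\[
|v(\ell+h)+v(\ell-h)-2v(\ell)|\le Ch^{1+\alpha}.
\]

\subsubsection*{Proof of Theorem~\ref{t:diff}}
Let $D_hv(\ell):=(v(\ell+h)-v(\ell))/h$. The last bound gives $|D_{2h}v-D_hv|\le Ch^\alpha$. So $D_{2^{-i}h}v$ converges locally uniformly as $i\to\infty$, necessarily to the distributional derivative of $v$. Hence $v$ is $C^1$, and
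\begin{equation}\label{e:der}
|v'-D_hv|\le Ch^\alpha .
\end{equation}
Since also $|D_hv(\ell+h)-D_hv(\ell)|\le Ch^\alpha$, the derivative is locally $\alpha$-H\"older. Taking $v=\ES$ and using \eqref{e:ls} proves the theorem. \qed

\subsubsection*{Proof of Corollary~\ref{c:rpw}}
The function $\LS$ is even, so $\LS'(0)=0$. For planar fields, $\ES(\ell)-\ES(-\ell)$ is the density of the Euler characteristic \cite{BMM20a}. For the random plane wave this equals $\frac12(2\pi)^{-3/2}\ell e^{-\ell^2/2}$. Combine this with \eqref{e:ls} and Theorem~\ref{t:diff}. \qed

\subsubsection*{Proof of Theorem~\ref{t:arm}}
The function $\pi(\ell,R)$ is bounded and non-increasing in $R$, so we may assume that $R$ is large. Applying \eqref{e:der} to $v_R^\pm$ with $h=R^{-1/(1+\alpha)}$ gives
\begin{equation}\label{e:pm}
|(v_R^+)'-(v_R^-)'|\le C\big(h^\alpha+(Rh)^{-1}\big)\le CR^{-\beta}.
\end{equation}

Let $I\subset[-1,1]$ be an interval. By Lemma~\ref{l:morse}, the change in the number of clusters of $F^\pm$ across $I$ is the number of maxima with value in $I$, less the number of merging saddles. In $B(R)$ the two fields have the same critical points. Since $F^-\le F^+$, a saddle in $B(R)$ that is merging for $F^+$ is also merging for $F^-$. Critical points outside $B(R)$ contribute $O(|I|R^{d-1})$ on average, by Proposition~\ref{p:crit}. So \eqref{e:pm} implies that
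\begin{equation}\label{e:merge}
\E\,\#\{x\in B(R):\ f(x)-\ell\in I,\ x\text{ is merging for }F^-\text{ but not for }F^+\}\le C|I|R^{d-\beta}.
\end{equation}

Let $\mathcal E$ be the event that $|f(y)|<\phi(y)-|\ell|-1$ for all $|y|\ge2R$. Suppose that $\mathcal E$ holds. Let $x\in B(R)$ be two-arm to distance $4R$ for $f$, with $u:=f(x)-\ell\in I$. By the Morse lemma $x$ is a saddle. It is merging for $F^-$, because
\[
\{F^->u\}\subset\{f>f(x)\}\cap B(2R).
\]
It is not merging for $F^+$, because $\{F^+>u\}$ contains both arms and the connected set $\{|y|\ge2R\}$, which both arms meet. So $x$ is counted in \eqref{e:merge}.

For the field conditioned as in Proposition~\ref{p:kr} at a point of $B(R)$, the supremum of $|f|$ on a unit ball has moments of all orders, uniformly in the ball. By Markov's inequality and a union bound, $\mathcal E$ then fails with conditional probability at most $CR^{-2}$. By the Cauchy--Schwarz inequality, the critical points in $B(R)$ with value in $\ell+I$ contribute at most $C|I|R^{d-1}$ on the complement of $\mathcal E$. Proposition~\ref{p:kr} and stationarity now give
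\[
\int_I\pi(\ell+u,4R)\,du\le C|I|R^{-\beta}.
\]
As $I$ is arbitrary, for each $R$ the bound $\pi(\cdot,R)\le CR^{-\beta}$ holds almost everywhere on $[-\ell_0-1,\ell_0+1]$.

It remains to pass to a given level $\ell$. We may take $f_u=f_\ell+(u-\ell)\kappa$. By Bulinskaya's lemma and Assumption~\ref{a:main}(3), almost surely the origin is the only critical point of $f_\ell$ at level $\ell$. Suppose that it is non-degenerate and two-arm to distance $2R$. We have $\partial_u(f_u-u)=\kappa-1$, which vanishes to second order at the origin. So for $u$ near $\ell$ the vector field
\[
(1-\kappa)\,\nabla f_u/|\nabla f_u|^2
\]
is Lipschitz on a neighbourhood of $\{f_\ell=\ell\}\cap\overline{B(3R)}$, and vanishes at the origin. After a cut-off, its flow is a homeomorphism close to the identity that fixes the origin and, within $B(2R)$, carries $\{f_\ell>\ell\}$ to $\{f_u>u\}$. Hence the origin is two-arm to distance $R$ for $f_u$, for all $u$ sufficiently near $\ell$. Applying Fatou's lemma along levels $u\to\ell$ at which the bound holds, we conclude that
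\[
\pi(\ell,2R)\le\liminf\pi(u,R)\le CR^{-\beta}.\qed
\]

\appendix
\section{Verification of the conditions on the kernel}\label{s:app}

Suppose that $\kappa$ is real analytic and satisfies Assumption~\ref{a:main}(2). Suppose also that the support of its spectral measure contains an open set or a sphere centred at the origin. This covers all the examples named in the introduction; for monochromatic waves one may take $\gamma=1/2$. We check Assumption~\ref{a:main}(3).

A linear relation among $f(0),\nabla f(0),f(y),\nabla f(y)$ gives affine functions $P,Q$, not both zero, such that $P(\xi)+Q(\xi)e^{iy\cdot\xi}=0$ on the spectral support. In the first case this identity extends to $\R^d$, so in both cases it holds on a sphere centred at the origin. Restrict it to a great circle through the direction of $y$. There $e^{iy\cdot\xi}=e^{ia\cos\theta}$ with $a\ne0$, which is not a ratio of trigonometric polynomials. So $Q$, and then $P$, vanish on each such circle. These circles cover the sphere, so $P=Q=0$, a contradiction.

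The determinant of the covariance matrix is therefore an analytic function of $y$ that vanishes only at $y=0$. By the \L ojasiewicz inequality it is at least $c|y|^\nu$ on the unit ball, for some $\nu>0$. By the decay of $\kappa$ and its derivatives it has a positive limit as $|y|\to\infty$. Since the entries of the matrix are bounded, its eigenvalues satisfy the required lower bound.

\end{document}
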